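\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\usepackage{enumerate}

\newcommand{\se}{\operatorname{se}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}

\title{The Largest Standard Example Forced by Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a poset with $2n$ elements and dimension at least $tn$
(for fixed $0<t<1$) contains a standard example $S_k$ with
$k=\Omega(\log n/\log\log n)$, and that this is best possible. More
generally, we find the order of magnitude of the largest standard
example forced by dimension $d$, for all $d\leq n-n^{4/5}$ outside a
narrow window. We also show that, for some fixed $k$, there are
$S_k$-free posets of width $w$ and dimension $w^{1-o(1)}$.
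\end{abstract}

\maketitle

\section{Introduction}

The \emph{dimension} $\dim(P)$ of a finite poset $P$, introduced by
Dushnik and Miller \cite{DM}, is the least size of a \emph{realizer},
that is, of a family of linear extensions whose intersection is $P$.
The \emph{standard example} $S_k$ has minimal elements
$a_1,\ldots,a_k$ and maximal elements $b_1,\ldots,b_k$, with
$a_i<b_j$ exactly when $i\neq j$. Its dimension is $k$. A poset is
\emph{$S_k$-free} if it has no induced copy of $S_k$. We write
$\se(P)$ for the largest $k\geq 2$ such that $P$ contains $S_k$, and
put $\se(P)=1$ if there is none.

Hiraguchi \cite{Hir} showed that a poset with $2n\geq 4$ elements has
dimension at most $n$. Standard examples attain this bound, which
leads to the question studied here: how large a standard example must
be present when the dimension is at least $tn$?

Bir\'o, F\"uredi, and Jahanbekam \cite{BFJ} conjectured that the
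answer is linear in $n$ when $t$ is close to $1$. Bir\'o, Hamburger,
and P\'or \cite{BHP} proved that it tends to infinity. The conjecture
itself is false: Bir\'o, Hamburger, P\'or, and Trotter \cite{BHPT}
pointed out that the random posets of Erd\H{o}s, Kierstead, and
Trotter \cite{EKT} give the upper bound $O(\log n)$. They also showed
that dimension $n-c$ forces a standard example of order $n-O(c^2)$.
Recently, Hodor, Micek, and Trotter \cite{HMT} proved that an
$S_k$-free poset with $n$ elements has dimension
$O(kn^{\alpha}\log n)$, where $\alpha=1-1/(2^{k-1}-1)$. For our
question this gives the lower bound $\Omega(\log\log n)$.

\medskip

We show that the answer is $\Theta(\log n/\log\log n)$ for every fixed
$0<t<1$. The upper bound is a quick consequence of \cite{EKT}; the new
part is the lower bound. It requires an estimate for the dimension of
$S_k$-free posets that remains effective when $k$ is nearly
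logarithmic in $n$.

\medskip

The other classical bound on the dimension is Dilworth's \cite{Dil}:
it is at most the \emph{width}, the size of a largest antichain. One
might hope that excluding $S_k$ improves this bound by a polynomial
factor too. Our second result is that it does not.

A few conventions are needed. We write $D[x]=\{y:y\leq x\}$ and
$U[x]=\{y:y\geq x\}$. Logarithms are natural unless a base is shown.

\section{Preliminaries}

\begin{definition}
For integers $1\leq d\leq n$, $k\geq 3$, and $w\geq 1$, let
\begin{align*}
s(n,d)&=\min\{\se(P): |P|=2n,\ \dim(P)\geq d\},\\
W(w,k)&=\max\{\dim(P): \text{$P$ is $S_k$-free and has width at most $w$}\}.
\end{align*}
\end{definition}

Our results are the following three theorems.

\begin{theorem}\label{thm:main}
For large $n$, with absolute implied constants,
\[
s(n,d)=
\begin{cases}
\Theta\left(\dfrac{\log n}{\log(\frac{n}{d}\log n)}\right)
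 &\text{if } n-d\geq n/\sqrt{\log n},\\[12pt]
\Theta\left(\dfrac{n}{n-d}\right)
 &\text{if } n^{4/5}\leq n-d\leq n/\log n.
\end{cases}
\]
\end{theorem}

Since $s(n,d)$ is monotone in $d$, in the window between the two
ranges it is $\Omega(\log n/\log\log n)$ and $O(\log n)$. The main
step toward Theorem~\ref{thm:main} is an upper bound that is uniform
in $k$.

\begin{theorem}\label{thm:uniform}
If $k\geq 3$ and $P$ is an $S_k$-free poset with $n\geq 2$ elements, then
\[
\dim(P)\leq 6k\,n^{1-1/(750k)}\log n.
\]
\end{theorem}

\begin{theorem}\label{thm:width}
There is an integer $k$ such that $W(w,k)=w^{1-o(1)}$ as $w\to\infty$.
\end{theorem}

The first two theorems are proved in Section~\ref{sect:general}, and
the third in Section~\ref{sect:width}. We make no attempt to optimize
constants.

It is convenient to work with set systems. Let $\F$ be a nonempty
family of subsets of a finite set $A$. We call $(A,\F)$
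\emph{$k$-free} if there are no $a_1,\ldots,a_k\in A$ and
$F_1,\ldots,F_k\in\F$ such that $a_i\in F_j$ exactly when $i\neq j$.
A \emph{pair} is an ordered pair $(a,F)\in A\times\F$ with
$a\notin F$. A sequence $x_1,x_2,\ldots$ of points of $A$
\emph{covers} the pair $(a,F)$ if, for some $i$, we have $x_i=a$ and
$x_1,\ldots,x_i\notin F$.

The next lemma is a form of the passage to the Kimble split used in
\cite{BHP}.

\begin{lemma}\label{lemma:translate}
Let $k\geq 3$, let $P$ be $S_k$-free, and let $\F=\{D[b]:b\in P\}$.
Then $(P,\F)$ is $k$-free. For every sequence of elements of $P$ there
is a linear extension that puts $a$ above $b$ whenever the sequence
covers $(a,D[b])$.
\end{lemma}
\begin{proof}
Suppose that $a_i\leq b_j$ exactly when $i\neq j$. If $a_i\leq a_j$
with $i\neq j$, then $a_i\leq b_i$, which is false. So the $a_i$ form
a $k$-element antichain, and dually so do the $b_j$. Each $b_j$ is
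above or equal to at least two of the $a_i$, so $b_j\leq a_i$ never
holds. Hence these elements induce $S_k$, a contradiction.

Given $x_1,x_2,\ldots$, put $U[x_1]$ on top, then
$U[x_2]\setminus U[x_1]$, and so on, with the remaining elements at
the bottom. Order each block by a linear extension. If $x_i=a$ and
$x_1,\ldots,x_i\notin D[b]$, then $a$ lies in one of the top $i$
blocks and $b$ does not.
\end{proof}

Let $P_{n,p}$ be the random poset with two $n$-element levels, in
which each element of the lower level is below each element of the
upper level independently with probability $p$. We use the following
special cases of known estimates. Parts i) and ii) are from \cite{EKT}
(they are restated in \cite[Section~1.1]{BHKPTW}), and part iii) is
from \cite[Section~1.2]{BHKPTW}.

\begin{theorem}\label{thm:random}
There are constants $0<\delta<1$ and $C\geq 2$ such that, for
$p=p(n)$, with probability tending to $1$,
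\begin{enumerate}[i)]
\item $\dim(P_{n,p})\geq \delta pn\log n$ if $n^{-1/2}\leq p\leq 1/\log n$;
\item $\dim(P_{n,p})\geq n-Cn/(p\log n)$ if $1/\log n\leq p\leq 1/2$;
\item $\dim(P_{n,p})\geq n-C(1-p)n/\log n$ if $n^{-1/5}\leq 1-p\leq 1/2$.
\end{enumerate}
\end{theorem}

\section{Set systems}

Throughout this section $k\geq 3$, and $(A,\F)$ is $k$-free. We first
construct a nested sequence of partitions of $A$ whose parts are
nearly homogeneous for every $F\in\F$. Single partitions of this kind
are well known for systems of bounded VC-dimension \cite{Hau,LS}. We
need the approximation to improve geometrically inside every part,
while the number of parts grows by only a factor $e^{O(k)}$ at each
step. For this we use a weighted form of Pajor's version \cite{Paj} of
the Sauer--Shelah lemma.

Let $\LL$ be a list of members of $\F$, with repetitions allowed, and
give each entry a positive weight. A sublist is \emph{shattered} by
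$V\subseteq A$ if every pattern of membership in its entries is
realized by a point of $V$. A shattered sublist has fewer than $k$
entries, because the system is $k$-free. Let $\Phi(V,\LL)$ be the sum,
over all sublists shattered by $V$, of the product of the weights of
their entries. The empty sublist shows that $\Phi(V,\LL)\geq 1$ if
$V\neq\emptyset$.

\begin{lemma}\label{lemma:potential}
The function $\Phi$ has the following properties.
\begin{enumerate}[i)]
\item Appending entries of total weight $z$ multiplies $\Phi$ by at
most $e^z$.
\item Multiplying all weights by $\lambda\geq 1$ multiplies $\Phi$ by
at most $\lambda^k$.
\item If $F$ is an entry of weight $1$, and $\LL'$ is obtained by
deleting it, then
$\Phi(V\cap F,\LL')+\Phi(V\setminus F,\LL')\leq\Phi(V,\LL)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sublists of a shattered list are shattered, so appending one entry of
weight $z$ multiplies $\Phi$ by at most $1+z$. This gives i), and ii)
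follows from the bound on the length of a shattered list. For iii), a
sublist of $\LL'$ shattered by one of the two sets is shattered by
$V$. If it is shattered by both, then it remains shattered by $V$ when
$F$ is added.
\end{proof}

Taking all weights equal to $1$ in iii), we recover the fact that
$m\geq k$ members of $\F$ cut $A$ into at most
$\sum_{i\leq k}\binom mi\leq(em/k)^k$ nonempty parts.

\begin{lemma}\label{lemma:partitions}
For every $T$ there are partitions $\PP_0=\{A\},\PP_1,\ldots,\PP_T$ of
$A$, each refining the previous one, such that $|\PP_j|\leq e^{67kj}$
and
\begin{equation}\label{eq:pure}
\sum_{V\in\PP_{j+i},\ V\subseteq C}\min\{|V\cap F|,|V\setminus F|\}
\leq\frac{|C|}{10\cdot 4^i}
\end{equation}
for all $C\in\PP_j$, all $F\in\F$, and all $1\leq i\leq T-j$.
\end{lemma}
\begin{proof}
For a nonempty $C\subseteq A$ and $1\leq i\leq T$, we first choose a
list $\LL(C,i)$ of $m=64k\cdot 8^i$ members of $\F$. Let $x$ be a
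uniformly random point of $C$. Choose the entries one at a time, each
time taking a set $F$ that maximizes the binary entropy of the
indicator $1_F(x)$, conditioned on the indicators of the earlier
entries. These maxima do not increase. Their sum is the joint entropy
of the $m$ indicators, which is at most $k\log_2(em/k)$. Hence,
conditioned on the whole list, every $1_F(x)$ has entropy at most
\[
\frac km\log_2\frac{em}{k}\leq\frac{8+3i}{64\cdot 8^i}\leq\frac{1}{5\cdot4^i}.
\]
The entropy of a coin with bias $p$ is at least $2\min\{p,1-p\}$.
Therefore \eqref{eq:pure} holds provided that $\PP_{j+i}$ refines the
partition of $C$ made by $\LL(C,i)$.

Suppose that $\PP_0,\ldots,\PP_t$ are defined. For $V\in\PP_t$ and
$j\leq t$, let $V_j$ be the part of $\PP_j$ containing $V$. Obtain
$\PP_{t+1}$ by splitting each $V$ along all entries of the lists
$\LL(V_j,t+1-j)$, $0\leq j\leq t$. This ensures \eqref{eq:pure}.

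It remains to count the parts. For $V\in\PP_t$, let $\LL_V$ be the
concatenation of the lists $\LL(V_j,i)$ with $j<t<j+i$, where the
entries of $\LL(V_j,i)$ have weight $16^{t-j-i}$. Put
$\Phi_t=\sum_{V\in\PP_t}\Phi(V,\LL_V)$. Then $\Phi_0=1$ and
$|\PP_t|\leq\Phi_t$.

We pass from $\Phi_t$ to $\Phi_{t+1}$ in three steps. First, append to
$\LL_V$ the lists $\LL(V,i)$, with weights $16^{-i}$. Their total
weight is at most $64k\sum_{i\geq1}2^{-i}=64k$. Second, multiply all
weights by $16$. The entries along which $V$ is to be split now have
weight $1$. Third, split along these entries one at a time, deleting
each of them. By Lemma~\ref{lemma:potential},
$\Phi_{t+1}\leq e^{64k}16^k\Phi_t\leq e^{67k}\Phi_t$.
\end{proof}

We now use the partitions to produce a random sequence that covers
each pair with good probability. The use of cographs comes from work
on the Erd\H{o}s--Hajnal problem for bounded VC-dimension
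\cite{FPS,NSS}. The final passage from a random sequence to a cover is
standard, and is also used in \cite{HMT}.

\begin{theorem}\label{thm:cover}
If $|A|=n\geq 2$ and $|\F|\leq n$, then all pairs can be covered by at
most $6k\,n^{1-1/(750k)}\log n$ sequences.
\end{theorem}
\begin{proof}
Let $T=\lfloor \log n/(136k)\rfloor$. If $T=0$, the stated bound
exceeds $n$, and the one-term sequences suffice. So let $T\geq 1$, and
take the partitions of Lemma~\ref{lemma:partitions}.

Consider the complete binary tree of depth $T$, with its leaves
ordered from left to right. We assign a random point $x_v\in A$ to
each node $v$. The root receives a uniformly random point. If $v$ has
depth $j<T$, let $C_v$ be the part of $\PP_j$ containing $x_v$; the
two children of $v$ receive independent uniformly random points of
$C_v$. Independently, each internal node is declared \emph{positive}
with probability $1/3$, and \emph{negative} otherwise. Two leaves are
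\emph{adjacent} if their lowest common ancestor is positive.

A leaf $\ell$ is \emph{$F$-good} if $x_\ell\notin F$, the points of
all leaves adjacent to $\ell$ are in $F$, and the points of all
earlier leaves not adjacent to $\ell$ are outside $F$. A leaf is
\emph{active} if it is $F$-good for some $F\in\F$.

The active leaves contain no clique of size $k$, since the system is
$k$-free. Their chromatic number equals their clique number: as we go
up the tree, both parameters add at a positive node, and both are
given by the maximum at a negative node. Color the active leaves
properly with $k-1$ colors, choose one color uniformly at random, and
list the points of that color class from left to right. This is our
random sequence. If an $F$-good leaf with point $a$ has the chosen
color, then the sequence covers $(a,F)$.

Fix a pair $(a,F)$. Let $v$ be an internal node of depth $j$, and let
$w$ be one of its children. Condition on $C_v=C$, and put
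$p=|C\cap F|/|C|$. The point of every node in the subtree of $w$ is
uniform on $C$. This subtree has $2^i$ edges from depth $j+i$ to depth
$j+i+1$. The ends of such an edge receive independent points of the
same part of $\PP_{j+i}$. By \eqref{eq:pure}, exactly one of these two
points is in $F$ with probability at most $4^{-i}/5$. So with
probability at least $1-\sum_{i\geq 1}2^{-i}/5=4/5$, every leaf below
$w$ agrees with $w$ about membership in $F$.

Let $p_1$ be the probability that all leaves below $w$ have their
points in $F$, and $p_0$ the probability that none does. We have shown
that
\[
p_0+p_1\geq 4/5.
\]

Now fix a leaf $\ell$ and condition on $x_\ell=a$, an event of
probability $1/n$. For each ancestor $v$ of $\ell$, the set $C_v$ is
then the part containing $a$ in the corresponding partition. The signs
on the path to $\ell$ and the subtrees hanging off this path are
independent. The leaf $\ell$ is $F$-good exactly when one requirement
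holds at each ancestor. If the path turns left there, the requirement
holds with probability $p_1/3+2/3$. If it turns right, the probability
is $p_1/3+2p_0/3$. Here $p_0$ and $p_1$ depend only on $a$, $F$, and
the depth. The two probabilities add up to
\[
\frac23(1+p_0+p_1)\geq\frac65.
\]
Summing over all leaves, we find that the expected number of $F$-good
leaves with point $a$ is at least $(6/5)^T/n$.

Call $a$ \emph{exceptional} if its part in $\PP_{T-1}$ has fewer than
$4^T$ points. There are at most $4^Te^{67kT}\leq e^{68kT}\leq\sqrt n$
exceptional points, and we give each of them a one-term sequence. If
$a$ is not exceptional, then two given leaves both have point $a$ with
probability at most $4^{-T}/n$. By inclusion--exclusion, some $F$-good
leaf has point $a$ with probability at least $((6/5)^T-1/2)/n$. So the
random sequence covers $(a,F)$ with probability at least
\[
\pi=\frac{(6/5)^T}{2kn}.
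\]

There are at most $n^2$ pairs. Hence $\lceil 2\log n/\pi\rceil$
independent copies of the sequence cover all remaining pairs with
positive probability. Since $(5/6)^T\leq\frac65 n^{-1/(750k)}$, the
total number of sequences is at most
\[
\sqrt n+1+4.8k\,n^{1-1/(750k)}\log n\leq 6k\,n^{1-1/(750k)}\log n.\qedhere
\]
\end{proof}

\section{General posets}\label{sect:general}

Theorem~\ref{thm:uniform} follows at once from
Lemma~\ref{lemma:translate} and Theorem~\ref{thm:cover}.

For the second range in Theorem~\ref{thm:main} we need an elementary
bound. Its first step, which saves one linear extension for every $k$
elements, is taken from \cite{BHPT}.

\begin{lemma}\label{lemma:near}
If $k\geq 3$, $P$ is $S_k$-free, $|P|=2n$, and $\dim(P)\geq d$, where
$d\leq n$, then $k\geq n/(2(n-d)+4)$.
\end{lemma}
\begin{proof}
Among any $k$ elements there is one, say $z$, such that no set $D[b]$
omits $z$ and contains all the others. The $k-1$ sequences $y,z$,
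where $y$ runs over the others, cover every pair whose point is one of
these $k$ elements. By Lemma~\ref{lemma:translate}, for any
$Y\subseteq P$, at most $(1-1/k)|Y|+1$ linear extensions suffice to
put $a$ above $b$ for all incomparable $a\in Y$ and $b\in P$.

Let $X$ be a largest antichain. By Dilworth's bound, $|X|\geq d$. Let
$Y$ and $Z$ be the sets of elements strictly below, respectively
strictly above, some element of $X$. Apply the previous paragraph to
$Y$, and its dual to $Z$. It remains to put $a$ above $b$ when
$a\in X\cup Z$ and $b\in X\cup Y$ are incomparable. Two linear
extensions of the form $Y<X<Z$, with opposite orders on $X$, do this.
Thus $d\leq(1-1/k)(2n-d)+4$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $|P|=2n$ and $\dim(P)\geq d$. Put $k=\max\{3,\se(P)+1\}$, so that
$P$ is $S_k$-free and $k\leq 3\se(P)$. The lower bound in the second
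range is Lemma~\ref{lemma:near}. In the first range we may assume that
$k\leq\log n$. Then Theorem~\ref{thm:uniform} gives
\[
(2n)^{1/(750k)}\leq 12\,\frac nd\log^2(2n)\leq\Bigl(\frac nd\log n\Bigr)^3
\]
for large $n$. Taking logarithms gives the lower bound.

For the upper bounds, note that $P_{n,p}$ contains $S_k$ with
probability at most $n^{2k}p^{k(k-1)}$. So, with probability tending
to $1$,
\[
\se(P_{n,p})\leq 2+\frac{3\log n}{\log(1/p)}.
\]
We choose $p$ so that Theorem~\ref{thm:random} gives
$\dim(P_{n,p})\geq d$. If $d\leq\delta n$, take
$p=\max\{n^{-1/2},d/(\delta n\log n)\}$. If
$\delta n<d\leq n-n/\sqrt{\log n}$, take $p=C/\sqrt{\log n}$. In both
cases $\log(1/p)=\Theta(\log(\frac nd\log n))$. In the second range,
take $1-p=(n-d)\log n/(Cn)$ and use $\log(1/p)\geq 1-p$. These choices
give the stated bounds. They hold along every sequence $d=d(n)$, and
hence uniformly in $d$. \qed

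\medskip

In particular, we obtain the correct form of the conjecture of
\cite{BFJ}.

\begin{corollary}
There are absolute constants $c_1,c_2>0$ with the following property.
Let $0<t<1$, and let $n$ be sufficiently large. Every poset $P$ with
$|P|=2n$ and $\dim(P)\geq tn$ has $\se(P)\geq c_1\log n/\log\log n$,
and some such poset has $\se(P)\leq c_2\log n/\log\log n$.
\end{corollary}

\section{Posets of bounded width}\label{sect:width}

We first analyze a game. We then build a poset in which every linear
extension is forced to play it. Encoding an on-line problem in a
single off-line instance is a known method for graph coloring; see
Krawczyk and Walczak \cite{KW}.

Put $r=2^{31}$, fix $0<\eta<1/1000$, and let $M$ be a large power of
$2$. There are two disjoint \emph{sides} $H_1$ and $H_2$, each
consisting of $M$ \emph{hubs}. A player starts with a set $X_{-1}$ of
at most $\sqrt M$ \emph{edges}. At step $0$, each edge receives one
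end in each side, independently and uniformly at random, and each hub
forms a \emph{class} by itself. At each later step, the classes of
each side are merged in pairs, according to independent uniformly
random perfect matchings. After step $j$ each side has $M_j=M/2^j$
classes. The last step $J$ is defined by $M^\eta\leq M_J<2M^\eta$.

After seeing step $j$, the player chooses $X_j\subseteq X_{j-1}$. A
class of step $j$ is \emph{occupied} if it contains an end of an edge
of $X_j$. A hub is \emph{free} if it never belongs to an occupied
class. Let $\beta$ be the smaller of the proportions of free hubs in
the two sides.

\begin{lemma}\label{lemma:game}
If $M$ is sufficiently large, then every strategy satisfies
$\mathbf{E}(|X_J|\beta^r)\leq M^{604\eta}$.
\end{lemma}
\begin{proof}
Call an event \emph{likely} if it fails with probability
$M^{-\omega(1)}$. We describe $(\log M)^{O(1)}$ likely events, and
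then bound $|X_J|$ when all of them occur.

\smallskip
\emph{Single steps.} Fix a side, and let $\epsilon_j$ be the
proportion of its classes that are occupied at step $j$. For a class
$c$ of step $j$, let $y_c$ be the proportion of its hubs that have not
been in an occupied class at any step up to and including $j$. For
$i\leq j$, let $x_c$ be the proportion of the classes of step $i$
inside $c$ that contain an end of an edge of $X_j$. Let $g_j$ be the
average of $y_c^2$, and let $f_{i,j}$ be the average of $x_c^{20}$.
We claim that the inequalities
\begin{align}
g_{j+1}&\leq(1-\epsilon_j/2)\,g_j+M_j^{-1/3},\label{eq:g}\\
f_{i,j+1}&\leq\min\{1,2^{-19}+\epsilon_j\}\,f_{i,j}+M_j^{-1/3}\label{eq:f}
\end{align}
are likely.

Merging two classes averages their values of $x$ and of $y$, and the
player's next move can only lower these values. So it suffices to
consider the averaged values. If $\bar y$ is the mean of the $y_c$,
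the expected mean square after averaging is at most
$(g_j+\bar y^2)/2$. Since $y_c=0$ on occupied classes, the
Cauchy--Schwarz inequality gives $\bar y^2\leq(1-\epsilon_j)g_j$.
Next, $((x_c+x_{c'})/2)^{20}$ is always at most
$(x_c^{20}+x_{c'}^{20})/2$, and it equals
$2^{-20}(x_c^{20}+x_{c'}^{20})$ unless both classes are occupied. The
partner of a given occupied class is occupied with probability at most
$\epsilon_j$. Thus both inequalities hold in expectation without the
error terms. Exchanging two classes in the matching changes either
average by at most $4/M_j$. The claim now follows from Azuma's
inequality, as $M_j\geq M^\eta$.

\smallskip
\emph{Phases.} Let $S=2^\ell$ satisfy $M^\eta\leq S\leq M^{1/600}$. By
\emph{phase} $t$ we mean step $t\ell$, after which each side has
$N_t=M/S^t$ classes. Let $t^*$ be the largest $t$ with
$N_t\geq S^{600}$. Then $t^*\leq1/\eta$ and $t^*\ell\leq J$. Write
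$X^t=X_{t\ell}$. Regard $X^t$ as a bipartite multigraph on the classes
of phase $t$, and let $\Delta_t$ be its maximum degree. Put
$K=\log^2M$.

It is likely that
\begin{equation}\label{eq:degree}
\Delta_0\leq K\quad\text{and}\quad
\Delta_t\leq K\bigl(\Delta_{t-1}+|X^{t-1}|/N_t\bigr)\quad(1\leq t\leq t^*).
\end{equation}
The first inequality fails with probability at most $2M\cdot M^{-K/2}$.
For the second, a class of phase $t$ is the union of $S$ randomly
chosen classes of phase $t-1$. Their degrees are at most
$\Delta_{t-1}$ and have expected sum $|X^{t-1}|/N_t$. So the Chernoff
bound for sampling without replacement \cite{Hoe} applies.

The following statement is also likely for $1\leq t\leq t^*$.
\begin{itemize}
\item[$(*)$] If $\Delta_{t-1}\leq S^3$, then every subset of $X^{t-1}$
whose ends meet $v\leq S^{-9}N_t$ classes of phase $t$ meets at most
$Kv$ classes of phase $t-1$.
\end{itemize}
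To see this, condition on phase $t-1$, and label the new classes of
each side randomly by $1,\ldots,N_t$. Suppose that the subset meets
$s>Kv$ old classes. One side contains $c\leq s/2$ of them, and the
others are among the at most $cS^3$ neighbors of these. Hence the
number of possibilities for the $s$ old classes is at most
\[
2\sum_{1\leq c\leq s/2}\binom{SN_t}{c}\binom{cS^3}{s-c}
\leq s\,(2eSN_t/s)^{s/2}(eS^3)^s.
\]
There are at most $(2M)^v\leq 2^s$ choices for the $v$ new classes.
For each choice, the given old classes all fall into them with
probability at most $(v/N_t)^s$. The product of these three bounds is
at most
\[
2^ss\,(2e^3S^7v/N_t)^{s/2}\leq(2/\sqrt S)^s.
\]
Summing over $v\geq 1$ and $s>Kv$ proves that $(*)$ is likely.

\smallskip
\emph{The bound.} Assume that all these events occur, for every
admissible $S$, and that $\beta>0$. Let $S$ now be the least power of
$2$ that is at least $\max\{M^\eta,\beta^{-2^{21}}\}$. We show that
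$|X_J|\leq S^{603}$. This is trivial if $S>M^{1/600}$, so assume
otherwise.

For $j<t^*\ell$ the error terms in \eqref{eq:g} and \eqref{eq:f} add
up to at most $4S^{-200}\leq\beta^2/2$. For each side,
$g_{t^*\ell}\geq\beta^2$, so \eqref{eq:g} gives
\[
\exp\Bigl(\sum_{j<t^*\ell}\epsilon_j\Bigr)\leq 4\beta^{-4}.
\]
Iterating \eqref{eq:f} over ten phases, we get
\[
f_{t\ell,(t+10)\ell}\leq S^{-190}(4\beta^{-4})^{2^{19}}+4S^{-200}\leq S^{-185}
\qquad(0\leq t\leq t^*-10).
\]
By convexity, the corresponding average of the $x_c$ is at most
$S^{-9}/2$. For $t\leq u$, let $V(t,u)$ be the number of classes of
phase $t$, in both sides together, that are met by $X^u$. Then
\begin{equation}\label{eq:few}
V(t,u)\leq V(t,t+10)\leq S^{-9}N_t=SN_{t+10}\qquad(t+10\leq u\leq t^*).
\end{equation}

We prove by induction on $u\leq t^*$ that
\[
|X^u|\leq K^uSN_u\quad\text{and}\quad
\Delta_u\leq(2K)^{u+1}S^2\leq S^3.
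\]
The bound on $\Delta_u$ follows from \eqref{eq:degree} and the
induction hypothesis, since $u\leq1/\eta$. For $u<10$ we have
$|X^u|\leq\sqrt M\leq N_u$. For $u\geq10$, statement $(*)$ and
\eqref{eq:few} give $V(t-1,u)\leq KV(t,u)$ for $1\leq t\leq u-10$.
Therefore
\[
|X^u|\leq\Delta_0V(0,u)\leq K^{u-9}V(u-10,u)\leq K^uSN_u.
\]

Since $N_{t^*}<S^{601}$, we obtain $|X_J|\leq S^{603}$, as claimed.
As $r\geq603\cdot2^{21}$, it follows that
$|X_J|\beta^r\leq(2M^\eta)^{603}$. The outcomes in which some likely
event fails contribute $o(1)$ to the expectation.
\end{proof}

\subsection{The construction}

We run two independent copies of the random process, with sides
$H_1,H_2$ and $H_1',H_2'$. Let
\[
A=(H_1')^r\times(H_2')^r,\qquad B=H_1^r\times H_2^r,\qquad
m=|A|=|B|=M^{2r}.
\]
Every $u\in A$ receives random ends in $H_1$ and $H_2$, and every
$v\in B$ receives random ends in $H_1'$ and $H_2'$.

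Put $h=16r+1$. Fix a bipartite graph $G^*$ between $A$ and $B$ that
has density at most $2M^{-1/4}$, contains no $K_{h,h}$, and has an
edge between any two sets of size at least $\sqrt M$ in $A$ and $B$,
respectively. By the union bound, a random graph with edge probability
$M^{-1/4}$ has these properties when $M$ is large.

For $0\leq j\leq J$ we define $4r$ more graphs between $A$ and $B$,
called \emph{layers}. For each of the $2r$ coordinates of $B$, one
layer joins $u$ to $v$ if this coordinate of $v$ shares a class of
step $j$ with an end of $u$. The other $2r$ layers are defined
symmetrically from the second process. For $j=-1$ the layers are
empty. Each layer is a vertex-disjoint union of complete bipartite
graphs, and it only gains edges as $j$ increases. Let $G_j$ be the
union of $G^*$ and the layers.

We record all possible runs in an ordered rooted tree. Put
$Z=4^{2m^2}+1$. The root corresponds to $j=-1$. The children of a node
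at step $j<J$ form $Z$ consecutive \emph{groups}, and each group has
one child for every possible outcome of step $j+1$ of the two
processes. Each node $\nu$ thus carries its layers and a graph
$G(\nu)$. A node at step $J$ has $Z$ children, which are leaves. Each
of them is a group by itself and carries the same graphs as its
parent. The leaves are ordered from left to right, and
$\sigma\wedge\tau$ denotes the lowest common ancestor of $\sigma$ and
$\tau$.

The poset $P$ has elements $a(u,\tau)$ and $b(v,\tau)$ for all
$u\in A$, $v\in B$, and leaves $\tau$. For fixed $u$ the elements
$a(u,\tau)$ form a chain, increasing with $\tau$, and so do the
elements $b(v,\tau)$ for fixed $v$. The only other relations are
\[
a(u,\tau)<b(v,\sigma)\quad\text{if and only if}\quad
\tau<\sigma\ \text{ or }\ uv\in G(\sigma\wedge\tau).
\]
Shrinking an interval $[\sigma,\tau]$ moves $\sigma\wedge\tau$ down
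the tree, which can only add edges. Hence this relation is transitive.
The width of $P$ is at most $2m$.

\begin{lemma}\label{lemma:free}
The poset $P$ is $S_k$-free for some $k$ that does not depend on $M$
or $\eta$.
\end{lemma}
\begin{proof}
The elements above any $b(v,\sigma)$ form a chain, and so do those
below any $a(u,\tau)$. So a copy of $S_k$, $k\geq 3$, consists of
minimal elements $a(u_i,\tau_i)$ and maximal elements
$b(v_i,\sigma_i)$. The $u_i$ are distinct, the $v_i$ are distinct,
$\sigma_i\leq\tau_i$, and $u_iv_i\notin G(\sigma_i\wedge\tau_i)$. Index
them so that $\tau_1\leq\cdots\leq\tau_k$.

For $i<j$ we have $u_jv_i\in G(\sigma_i\wedge\tau_j)$. If
$\sigma_j<\sigma_i$, we also have $u_iv_j\in G(\sigma_j\wedge\tau_i)$.
Color $\{i,j\}$ by whether $\sigma_j<\sigma_i$, and by naming, for
each of these one or two edges, a layer (or $G^*$) that contains it at
the indicated node. The number of colors depends only on $r$. If $k$
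is large, Ramsey's Theorem gives a monochromatic set of $2h$ indices,
which we rename $1,\ldots,2h$. Its color cannot name $G^*$, because
$G^*$ contains no $K_{h,h}$.

Let $\nu=\sigma_2\wedge\tau_2$, and first suppose that
$\sigma_1\wedge\tau_2$ is $\nu$ or an ancestor of $\nu$. Then the same
is true of $\sigma_1\wedge\tau_3$ and $\sigma_2\wedge\tau_3$. So
$u_2v_1$, $u_3v_1$, and $u_3v_2$ lie in one layer at $\nu$. This layer
then contains $u_2v_2$, a contradiction.

Otherwise $\sigma_3<\sigma_2<\sigma_1$. The intervals
$[\sigma_2,\tau_1]$ and $[\sigma_1,\tau_2]$ intersect, and their union
is $[\sigma_2,\tau_2]$. Since $\sigma_1\wedge\tau_2\neq\nu$, we must
have $\sigma_2\wedge\tau_1=\nu$. Now $u_1v_2$, $u_1v_3$, and $u_2v_3$
lie in one layer at $\nu$, and again this layer contains $u_2v_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:width}}

Take a realizer of $P$ of size $d=\dim(P)\leq2m$. A linear extension
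$L$ \emph{reverses} $(u,v)$ at a leaf $\tau$ if $b(v,\tau)<a(u,\tau)$
in $L$. For a group of children, let $X(L)\subseteq A$ and
$Y(L)\subseteq B$ consist of the first and second members of the pairs
that $L$ reverses at leaves in the subtrees of this group.

By the choice of $Z$, every internal node $\nu$ has two groups for
which these sets agree for all $L$ in the realizer. Select one of two
such groups at each $\nu$. We claim that, for the selected group,
$G(\nu)$ has no edge between $X(L)$ and $Y(L)$. Let $u\in X(L)$ and
$v\in Y(L)$. Then $L$ reverses some $(u',v)$ at a leaf $\sigma$ of the
earlier of the two groups, and some $(u,v')$ at a leaf $\tau$ of the
later one. In $L$ we have
\[
b(v,\sigma)<a(u',\sigma)<b(v',\tau)<a(u,\tau).
\]
Since $\sigma\wedge\tau=\nu$, this shows that $uv\notin G(\nu)$.

Now run the two processes and walk down the tree. At each node, move
to the child in the selected group that corresponds to the actual
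outcome. For each $L$, the selected groups give decreasing sequences
of sets $X_j\subseteq A$ and $Y_j\subseteq B$, $-1\leq j\leq J$. The
sets $X_j$ and $Y_j$ depend only on the steps up to $j$, and $G_j$ has
no edge between them.

By the choice of $G^*$, one of $X_{-1}$ and $Y_{-1}$ has fewer than
$\sqrt M$ elements. By symmetry, assume it is $X_{-1}$. Conditioned on
the second process, the sets $X_j$ form a strategy in the game played
with the first. Every coordinate of every $v\in Y_J$ is a free hub, so
$|Y_J|\leq m\beta^r$. Lemma~\ref{lemma:game} gives
\[
\mathbf{E}(|X_J||Y_J|)\leq mM^{604\eta}\leq m^{1+\eta}.
\]

If $uv\notin G_J$, then $a(u,\tau)$ and $b(v,\tau)$ are incomparable
at the leaf $\tau$ selected last. So $(u,v)\in X_J\times Y_J$ for some
$L$ in the realizer. The expected density of $G_J$ is at most
$2M^{-1/4}+4r/M_J\leq1/2$. Hence $dm^{1+\eta}\geq m^2/2$, that is,
$d\geq m^{1-\eta}/2$.

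Given a large $w$, let $M$ be the largest power of $2$ with
$2M^{2r}\leq w$. Then $m=\Omega(w)$, so
$W(w,k)=\Omega(w^{1-\eta})$ for the $k$ of Lemma~\ref{lemma:free}.
Since $\eta$ can be arbitrarily small and $W(w,k)\leq w$, the theorem
follows. \qed

\medskip

We close with what remains open. We have not found the order of
$s(n,d)$ in the window between the two ranges of
Theorem~\ref{thm:main}, nor for $n-d<n^{4/5}$. In particular, we do
not improve the bounds of \cite{BHPT,BHKPTW} for dimension very close
to $n$. We also do not know whether $W(w,k)=o(w)$ for every fixed $k$.

\end{document}
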